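\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{axiom}{Axiom}[section]

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Geodesic Additivity Determines the Fubini--Study Metric:\\ Rigidity Without Unitary Invariance and Sharp Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fubini--Study distance was recently characterized, up to scale, as the only unitarily invariant metric on pure states that is additive along geodesics. We prove that unitary invariance is redundant in every dimension from three on, finite or infinite. No continuity or measurability is assumed. The characterization is also stable: a normalized metric that is additive up to an error $\eps\le1$ lies uniformly within $C\sqrt{\eps}$ of the Fubini--Study distance. The constant $C$ does not depend on the dimension, and the exponent $1/2$ is optimal. Both statements fail for a qubit. For continuous, possibly asymmetric distances we prove a local version, valid on every rank-one symmetric space of nonconstant curvature. It determines all Finsler metrics having the geodesics of such a space, and so answers the remaining rank-one cases of a generalization of Hilbert's fourth problem raised by \'Alvarez Paiva.
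\end{abstract}
\maketitle

\section{Introduction}

The pure states of a quantum system are the rays of a Hilbert space $\Hil$. They form the projective space $\Proj(\Hil)$, whose standard geometry is given by the Fubini--Study distance \cite{BZ}
\[
d([\psi],[\varphi])=\arccos|\langle\psi|\varphi\rangle|,\qquad \|\psi\|=\|\varphi\|=1 .
\]
Many other distances between states are in use, and one would like to know which principles single out this one. Bagherian \cite{Bagherian} showed that, in finite dimension, a metric that is unitarily invariant and additive along geodesics is a multiple of $d$. Invariance does most of the work in that argument. It reduces the metric to a function of one variable, and additivity then becomes Cauchy's equation.

Without invariance, the question is a relative of Hilbert's fourth problem, which asks for all metrics whose shortest paths are straight lines. On spheres and real projective spaces that problem has an infinite-dimensional family of solutions \cite{Pogorelov,Papadopoulos}. Its analogue for the other rank-one symmetric spaces, including $\C P^n$, was raised in \cite{APsurvey} and is recorded as open in \cite{AB}, even for reversible $C^2$ Finsler metrics. We know of no later solution.

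In this work we establish the following results for $\dim\Hil\ge3$.
\begin{enumerate}[label=(\roman*)]
\item Rigidity: every pseudometric on $\Proj(\Hil)$ that is additive along shortest geodesics is a multiple of $d$ (Corollary~\ref{cor:unique}).
\item Stability: if a pseudometric $D$ is additive up to an error $\eps$ and takes the value $\lambda$ on one orthogonal pair, then
\[
\sup\Big|D-\frac{2\lambda}{\pi}\,d\Big|\le C\sqrt{\eps(\lambda+\eps)}
\]
with an absolute constant $C$ (Theorem~\ref{thm:main}). The square root cannot be improved (Theorem~\ref{thm:sharp}).
\item Locality: for continuous distances on complex projective space, rigidity holds on arbitrarily small open sets, and asymmetry can add only a term $u(y)-u(x)$. The same holds on all rank-one symmetric spaces of nonconstant curvature (Theorem~\ref{thm:local} and Corollary~\ref{cor:finsler}).
\end{enumerate}

Section~\ref{sec:found} describes the geometry we need. Section~\ref{sec:axiom} states the two axioms and shows that they imply a form of continuity. Section~\ref{sec:thm} contains the main theorems, with examples showing that their hypotheses are needed. Section~\ref{sec:rel} relates the results and methods to earlier work, and Section~\ref{sec:open} lists limitations and open problems.

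\section{Foundations: Segments in Projective Hilbert Space}\label{sec:found}

Unless stated otherwise, $\Hil$ is a real or complex Hilbert space with $3\le\dim\Hil\le\infty$. We often use one letter for a unit vector and its ray. The letters $C,C_1,\kappa,\kappa_1$ and the constants implied by $O(\cdot)$ denote positive absolute constants, and $C$ may change from line to line.

\begin{definition}[Real Lines, Segments and Real Planes]
For an orthonormal pair $u,v$, the $\pi$-periodic curve
\[
\gamma(t)=[\cos t\,u+\sin t\,v]
\]
is a \emph{real line}. For $0\le t-s\le\pi/2$, the arc $\gamma([s,t])$ is a \emph{segment} from $\gamma(s)$ to $\gamma(t)$. The rays of the real linear combinations of an orthonormal triple form a \emph{real plane}.
\end{definition}

Segments are exactly the shortest geodesics of $d$. Any two rays are joined by a segment, since their representatives can be chosen with nonnegative inner product. A real plane is an isometric copy of $\R P^2=\Proj(\R^3)$.

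\begin{lemma}[Chains of Real Planes]\label{lem:chain}
Any two real lines are the ends of a sequence of real lines $\ell_0,\dots,\ell_4$ in which consecutive lines lie in a common real plane.
\end{lemma}

\begin{proof}
Some real line meets both given lines. It therefore suffices to connect, in two steps, two lines through a common ray $z$. After shifting parameters and multiplying by phases, these are generated by orthonormal pairs $(z,v)$ and $(z,v')$. There is a unit vector $w\perp z$ for which $\langle v|w\rangle$ and $\langle v'|w\rangle$ are real: in the complex case these are two real linear conditions on a space of real dimension at least four. The vectors $z,v,w$ have real inner products, so they lie in the real span of an orthonormal triple. The same is true of $z,v',w$. The line generated by $(z,w)$ is the required intermediate line.
\end{proof}

\section{Axiomatic Framework Without Unitary Invariance}\label{sec:axiom}

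\subsection{Fundamental Axioms}

Let $D:\Proj(\Hil)\times\Proj(\Hil)\to[0,\infty)$ be an arbitrary function, and let $\eps\ge0$.

\begin{axiom}[Pseudometric]\label{ax:metric}
$D$ is symmetric, vanishes on the diagonal, and satisfies the triangle inequality.
\end{axiom}

\begin{axiom}[Geodesic Additivity up to $\eps$]\label{ax:add}
If $y$ lies on a segment from $x$ to $z$, then
\[
D(x,y)+D(y,z)\le D(x,z)+\eps .
\]
\end{axiom}

We call such a function an \emph{$\eps$-additive pseudometric}. When $\eps=0$ we call it \emph{additive}, and equality then holds in Axiom~\ref{ax:add}.

\begin{remark}[Comparison with the Earlier Axiom]
Axiom~\ref{ax:add} with $\eps=0$ is the form of additivity used in the proof of the Additivity Rigidity theorem of \cite{Bagherian}. The axiom as printed there has a side condition on products of overlaps. For consecutive arcs $s,t$ of a segment it reads $\cos(s+t)=\cos s\cos t$ and forces $st=0$, so we follow the proof instead. The printed axiom also requires the distance on each two-level subspace to depend only on the overlap. We do not assume this.
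\end{remark}

\subsection{Immediate Consequences}

In this subsection $D$ is an $\eps$-additive pseudometric on $\R P^2$, and $e_1,e_2,e_3$ is an orthonormal basis of $\R^3$. We write $\diam$ for diameter with respect to $D$, and $B(x,r)$ for the closed ball with respect to $d$. Put
\[
\Delta=\diam\R P^2,\qquad \omega(x,r)=\diam B(x,r).
\]

\begin{lemma}[Quarter Turns]\label{lem:turn}
Let $\gamma$ be a real line and $0\le t-s\le\pi/2$. Put $x=\gamma(s)$, $y=\gamma(t)$, $x'=\gamma(s+\frac\pi2)$ and $y'=\gamma(t+\frac\pi2)$. Then
\[
|D(x,y)-D(x',y')|\le\eps,\qquad |D(x,x')-D(y,y')|\le\eps .
\]
In particular, the values of $D$ on the orthogonal pairs of one real line differ by at most $\eps$.
\end{lemma}

\begin{proof}
Let $a=D(x,y)$, $b=D(y,x')$, $a'=D(x',y')$ and $b'=D(y',x)$. Both halves of $\gamma$ between two orthogonal rays are segments. Hence $a+b$ and $a'+b'$ lie in $[D(x,x'),D(x,x')+\eps]$, while $a+b'$ and $a'+b$ lie in $[D(y,y'),D(y,y')+\eps]$. The first bound follows from
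\[
2(a-a')=\big[(a+b)-(a'+b')\big]+\big[(a+b')-(a'+b)\big].
\]
The second holds because $(a+b+a'+b')/2$ lies in both intervals.
\end{proof}

\begin{lemma}[Convex Hulls]\label{lem:hull}
The diameter $\Delta$ is finite. Moreover, suppose that four nonzero vectors have pairwise nonnegative inner products and that their rays form a set of diameter at most $\delta$. Then the rays of their convex combinations form a set of diameter at most $9\delta+8\eps$.
\end{lemma}

\begin{proof}
For a set $S$, let $S'$ be the union of all segments with endpoints in $S$. By Axiom~\ref{ax:add}, every point of $S'$ is within $D$-distance $\diam S+\eps$ of a point of $S$. Thus $\diam S'\le3\diam S+2\eps$ and $\diam S''\le9\diam S+8\eps$. For $S=\{e_1,e_2,e_3\}$ we have $S''=\R P^2$. If $S$ consists of the four given rays, then $S''$ contains the rays of all convex combinations.
\end{proof}

\begin{lemma}[Transfer to the Pole]\label{lem:pole}
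Let $\psi=d(y_1,y_2)>0$, and let $p$ be the ray orthogonal to $y_1$ and $y_2$. For $0<r\le\pi/4$,
\[
\omega\big(p,\,r\sin(\psi/2)\big)\le C\big(\omega(y_1,r)+\omega(y_2,r)+\eps\big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:turn}, applied to the line through $p$ and $y_j$, gives
\[
D\big(p,[p\pm(\tan r)y_j]\big)\le\omega(y_j,r)+\eps .
\]
The four vectors $p\pm(\tan r)y_j$ have nonnegative inner products. In the affine plane $p+p^\perp$ they are the vertices of a rectangle centered at $p$, with half-sides $\tan r\sin(\psi/2)$ and $\tan r\cos(\psi/2)$. Since $\tan(r\sin(\psi/2))\le\tan r\sin(\psi/2)$, the rays through this rectangle cover $B(p,r\sin(\psi/2))$. Now apply Lemma~\ref{lem:hull}.
\end{proof}

\begin{theorem}[Automatic Continuity]\label{thm:lip}
For all $x,y\in\R P^2$,
\begin{equation}\label{eq:lip}
D(x,y)\le C\big(\Delta\,d(x,y)+\eps\big).
\end{equation}
\end{theorem}

\begin{proof}
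Choose the basis so that $x=e_1$, and use the chart $(u,v)\mapsto[ue_1+ve_2+e_3]$ on the square $[0,1]^2$. Straight segments in the square are segments of $\R P^2$. Fix an integer $N\ge1$ and divide the square into $2N\times2N$ equal cells.

Each of the $2(2N+1)$ grid lines consists of $2N$ edges. By repeated use of Axiom~\ref{ax:add}, the values of $D$ on these edges sum to at most $\Delta+2N\eps$. The $D$-perimeters of all cells therefore sum to at most $12N(\Delta+2N\eps)$. Partition the cells into $N^2$ quadruples with centers
\[
(u,v),\quad(u+\tfrac12,v),\quad(u,v+\tfrac12),\quad(u+\tfrac12,v+\tfrac12).
\]
Some quadruple has total perimeter at most $12(\Delta/N+2\eps)$. Each cell contains the ball of radius $\kappa_1/N$ about its center, where we may take $\kappa_1\le\pi/4$. By Lemma~\ref{lem:hull}, each of the four centers $q$ satisfies $\omega(q,\kappa_1/N)\le C(\Delta/N+\eps)$.

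Apply Lemma~\ref{lem:pole} to the two lower centers and to the two upper centers. The poles are $[e_2-ve_3]$ and $[e_2-(v+\frac12)e_3]$. Apply the lemma once more to these two rays, whose pole is $e_1=x$. In all three applications $\psi$ is bounded below by a positive absolute constant. Hence
\[
\omega(x,\kappa/N)\le C(\Delta/N+\eps)\qquad\text{for all }N\ge1 .
\]
If $0<d(x,y)\le\kappa$, take $N=\lfloor\kappa/d(x,y)\rfloor$. If $d(x,y)>\kappa$, use $D\le\Delta$.
\end{proof}

\section{Characterization Theorems}\label{sec:thm}

\subsection{Stability on a Real Plane}

The main step is to compare a line through a point $z$ with a line that passes at distance $\sqrt\eps$ from $z$. Away from $z$, each point of the second line is very nearly a small rotation about $z$ of a point of the first. After integration over a range of rotations, the inequalities supplied by the two lines point in opposite directions and force near-equality.

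\begin{theorem}[Planar Stability]\label{thm:plane}
Let $\eps>0$, and let $D$ be an $\eps$-additive pseudometric on $\R P^2$ of diameter $\Delta$. Then $\sup|D-c\,d|\le C\sqrt{\eps\Delta}$ for some $c\ge0$.
\end{theorem}

\begin{proof}
If $\eps\ge\Delta$, take $c=0$. Otherwise rescale so that $\Delta=1$ and $\eps<1$. Put $\theta=\sqrt\eps$, and write $A\approx B$ for $A=B+O(\eps)$.

Choose a Borel map $\nu:\R P^2\to\R P^2$ with finite range and $d(x,\nu x)\le\eps$. By \eqref{eq:lip}, the Borel pseudometric $D(\nu x,\nu y)$ differs from $D$ by $O(\eps)$. We may therefore assume that $D$ is a Borel pseudometric that is $O(\eps)$-additive and satisfies \eqref{eq:lip}.

\medskip\noindent\emph{Step 1: Two nearby lines.}
Fix any ray $z$, and choose the basis so that $z=e_3$. Let $R_\phi$ be the rotation about $e_3$ with $R_\phi e_1=\cos\phi\,e_1+\sin\phi\,e_2$. For an interval $I=[\phi_0,\phi_1]$ of length at most $2\pi$, define
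\[
D_I(x,y)=\int_I D(R_\phi x,R_\phi y)\,d\phi .
\]
This is again an $O(\eps)$-additive pseudometric with $D_I\le C(d+\eps)$. For $|t|\le\pi/2$ put
\[
z'=\cos\theta\,e_3+\sin\theta\,e_2,\qquad
y_t=\cos t\,z+\sin t\,e_1,\qquad
w_t=\cos t\,z'+\sin t\,e_1 .
\]
Both curves reach the ray $e_1$ at $t=\pm\pi/2$. Define
\[
a(t)=D_I(z',y_t)-D_I(z,y_t),\qquad
b(t)=D_I(z',w_t)-D_I(z,w_t),\qquad
m=D_I(z',e_1)-D_I(z,e_1).
\]
We claim that
\begin{equation}\label{eq:claim}
m\approx0\quad\text{and}\quad b(t)\approx0\qquad\text{for }\pi/8\le|t|\le3\pi/8 .
\end{equation}

For either sign of $t$, the ray $y_t$ lies on a segment from $z$ to $e_1$. Thus $D_I(z,e_1)\approx D_I(z,y_t)+D_I(y_t,e_1)$, whereas $D_I(z',e_1)\le D_I(z',y_t)+D_I(y_t,e_1)$. Subtracting gives $m\le a(t)+C\eps$. The same reasoning applies to $w_t$, which lies on a segment from $z'$ to $e_1$. Together these give
\begin{equation}\label{eq:sandwich}
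b(t)-C\eps\le m\le a(t)+C\eps .
\end{equation}

Let $\pi/8\le|t|\le3\pi/8$ and $s=\theta\cot t$. In coordinates, both $w_t$ and $R_sy_t$ equal $(\sin t,\theta\cos t,\cos t)+O(\theta^2)$. Also $d(z',R_sz')\le|s|\sin\theta$. Hence
\begin{equation}\label{eq:shift}
d(w_t,R_sy_t)=O(\eps),\qquad d(z',R_sz')=O(\eps).
\end{equation}
Set $f(\phi)=D(R_\phi z',R_\phi y_t)-D(z,R_\phi y_t)$. Then $a(t)=\int_If$, and $b(t)\approx\int_{I+s}f$ by \eqref{eq:lip} and \eqref{eq:shift}. Since $|f(\phi)|\le D(R_\phi z',z)=O(\theta)$ and $s=O(\theta)$, the two integrals differ by $O(\theta^2)$. Thus $a(t)\approx b(t)$, and \eqref{eq:sandwich} yields
\[
a(t)\approx m\approx b(t).
\]

Finally, $z$ lies on a segment from $y_{-\pi/4}$ to $y_{\pi/4}$, and $z'$ lies on a segment from $w_{-\pi/4}$ to $w_{\pi/4}$. The two axioms give
\[
a(\tfrac\pi4)+a(-\tfrac\pi4)\ge-C\eps,\qquad b(\tfrac\pi4)+b(-\tfrac\pi4)\le C\eps .
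\]
Both sums are $\approx2m$. This proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 2: Variation on a circle about $z$.}
Fix $t\in[\pi/8,\pi/4]$, and let $t'=t-\pi/2$. The rays $w_{t'}$ and $w_t$ are orthogonal, and $z'$ lies on a segment between them. By \eqref{eq:claim} and Lemma~\ref{lem:turn},
\begin{align}
D_I(z,w_t)+D_I(z,w_{t'})&\approx D_I(z',w_t)+D_I(z',w_{t'})\notag\\
&\approx D_I(w_{t'},w_t)\approx D_I(z',e_1)\approx D_I(z,e_1).\label{eq:flux}
\end{align}
Put $P(\phi)=D(z,R_\phi y_t)$ and $\Lambda(\phi)=D(z,R_\phi e_1)$. Additivity and Lemma~\ref{lem:turn} give $D(z,R_\phi y_{t'})\approx\Lambda(\phi)-P(\phi)$. Using \eqref{eq:shift} for $t$ and for $t'$, with $\cot t'=-\tan t$, we can rewrite \eqref{eq:flux} as
\begin{equation}\label{eq:ints}
\int_{I+\theta\cot t}P-\int_{I-\theta\tan t}P\;\approx\;\int_I\Lambda-\int_{I-\theta\tan t}\Lambda .
\end{equation}
By \eqref{eq:lip}, $P$ and $\Lambda$ vary by $O(\theta)$ on intervals of length $O(\theta)$. So for $g\in\{P,\Lambda\}$ and $s,s'=O(\theta)$,
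\[
\int_{I+s}g-\int_{I+s'}g=\int_{\phi_1+s'}^{\phi_1+s}g-\int_{\phi_0+s'}^{\phi_0+s}g\approx(s-s')\big(g(\phi_1)-g(\phi_0)\big).
\]
Insert this in \eqref{eq:ints} and divide by $\theta(\cot t+\tan t)$. The result is
\begin{equation}\label{eq:circle}
P(\phi_1)-P(\phi_0)=\sin^2t\,\big(\Lambda(\phi_1)-\Lambda(\phi_0)\big)+O(\theta).
\end{equation}

\medskip\noindent\emph{Step 3: Approximate invariance.}
For each real line $\ell$, let $L(\ell)$ be the value of $D$ on one orthogonal pair in $\ell$. For $d(x,y)=t\in[\pi/8,\pi/4]$, put
\[
Q_t(x,y)=D(x,y)-\sin^2t\;L(\ell_{xy}),
\]
where $\ell_{xy}$ is the line through $x$ and $y$. This function is symmetric. Since $z$ and $I$ were arbitrary, \eqref{eq:circle} and Lemma~\ref{lem:turn} show that its values on two pairs with a common point differ by $O(\theta)$.

Any two points at distance at most $2t$ are both at distance exactly $t$ from some third point. As $4t\ge\pi/2$, any two points are joined by four steps of length $t$. Hence there is a number $q(t)$ such that
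\begin{equation}\label{eq:form}
D(x,y)=q(t)+\sin^2t\;L(\ell_{xy})+O(\theta)\qquad\text{whenever }d(x,y)=t .
\end{equation}
Bisecting a segment of length $\pi/4$ on an arbitrary line $\ell$ now gives
\[
\big(\sin^2\tfrac\pi4-2\sin^2\tfrac\pi8\big)L(\ell)=2q(\tfrac\pi8)-q(\tfrac\pi4)+O(\theta).
\]
The coefficient on the left is $(\sqrt2-1)/2\neq0$, so $L$ is constant up to $O(\theta)$.

Let $G(t)=D(y_0,y_t)$, computed on one fixed line. By \eqref{eq:form},
\begin{equation}\label{eq:inv}
D(x,y)=G(d(x,y))+O(\theta)
\end{equation}
whenever $d(x,y)\in[\pi/8,\pi/4]$. A longer segment splits into two halves with lengths in this range. A shorter segment, of length $t$, is the difference of segments of lengths $t+\pi/8$ and $\pi/8$. By additivity, \eqref{eq:inv} holds for all pairs.

\medskip\noindent\emph{Step 4: Linearity.}
Let $c=2G(\pi/2)/\pi$ and $H(t)=G(t)-ct$. By \eqref{eq:inv} and additivity, there is $\eta=O(\theta)$ such that $|H(s+t)-H(s)-H(t)|\le\eta$ for $s,t\ge0$ with $s+t\le\pi/2$. Let $M=\sup|H|$, which is finite. For $t\le\pi/4$, doubling gives $|H(t)|\le(M+\eta)/2$. For $t\ge\pi/4$, the identity $H(\pi/2)=0$ gives
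\[
|H(t)|\le|H(\pi/2-t)|+\eta\le(M+3\eta)/2 .
\]
Therefore $M\le3\eta$, and $D=c\,d+O(\theta)$.
\end{proof}

\subsection{Rigidity and Stability in Every Dimension}

\begin{theorem}[Dimension-Free Stability]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Hil$ be a real or complex Hilbert space with $3\le\dim\Hil\le\infty$, let $\eps\ge0$, and let $D$ be an $\eps$-additive pseudometric on $\Proj(\Hil)$. If $\lambda$ is the value of $D$ on any one pair of orthogonal rays, then
\[
\Big|D(x,y)-\frac{2\lambda}{\pi}\,d(x,y)\Big|\le C\sqrt{\eps(\lambda+\eps)}\qquad\text{for all }x,y\in\Proj(\Hil).
\]
\end{theorem}

\begin{proof}
We may assume $\eps>0$, since the case $\eps=0$ follows by letting $\eps\downarrow0$. Consider a real plane of $D$-diameter $\Delta$, and an orthogonal pair in it on which $D$ equals $\mu$. Theorem~\ref{thm:plane} gives $|\mu-c\pi/2|\le C\sqrt{\eps\Delta}$, and hence $|D-\frac{2\mu}{\pi}d|\le2C\sqrt{\eps\Delta}$ on the plane. In particular
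\[
\Delta\le\mu+2C\sqrt{\eps\Delta}\le\mu+\Delta/2+2C^2\eps ,
\]
so $\Delta=O(\mu+\eps)$. On this plane, therefore,
\begin{equation}\label{eq:calib}
\Big|D-\frac{2\mu}{\pi}\,d\Big|\le C_1\sqrt{\eps(\mu+\eps)} .
\end{equation}

Take a chain $\ell_0,\dots,\ell_4$ as in Lemma~\ref{lem:chain}, where $\ell_0$ contains the given orthogonal pair and $\ell_4$ contains $x$ and $y$. Let $\lambda_j$ be the value of $D$ on an orthogonal pair in $\ell_j$, with $\lambda_0=\lambda$. By \eqref{eq:calib},
\[
|\lambda_{j+1}-\lambda_j|\le C_1\sqrt{\eps(\lambda_j+\eps)}\le C_1(\lambda_j+\eps).
\]
Thus $\lambda_j+\eps\le(1+C_1)^4(\lambda+\eps)$ for all $j$, and $|\lambda_4-\lambda|=O(\sqrt{\eps(\lambda+\eps)})$. To finish, apply \eqref{eq:calib} with $\mu=\lambda_4$ in a real plane containing $\ell_4$.
\end{proof}

\begin{corollary}[Uniqueness Without Unitary Invariance]\label{cor:unique}
If $\dim\Hil\ge3$, the additive pseudometrics on $\Proj(\Hil)$ are exactly the functions $c\,d$ with $c\ge0$.
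\end{corollary}

\begin{proof}
Take $\eps=0$ in Theorem~\ref{thm:main}. The converse holds because segments are shortest geodesics.
\end{proof}

\begin{remark}[Consequences for the Axioms]
For an additive pseudometric that is not identically zero, the axioms of unitary invariance, superposition sensitivity, non-degeneracy and entanglement awareness in \cite{Bagherian} all follow from Corollary~\ref{cor:unique}. Theorem~\ref{thm:main} also bounds the cost of making a distance sensitive to anything besides the overlap, such as entanglement. If $D$ differs by $\delta$ on two pairs with equal overlap, then $\eps(\lambda+\eps)\ge\delta^2/(4C^2)$.
\end{remark}

\begin{theorem}[Optimality of the Square Root]\label{thm:sharp}
For every $\Hil$ with $\dim\Hil\ge3$ and every $\eps>0$, there is an $\eps$-additive metric $D$ on $\Proj(\Hil)$ that equals $\pi/2+\eps$ on some orthogonal pair and satisfies
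\[
\sup|D-g\circ d|\ge\sqrt{\eps/8}\qquad\text{for every function }g .
\]
\end{theorem}

\begin{proof}
Fix a unit vector $e$, and define $\eta>0$ by $\eps=\pi^2\eta^2/2$. For distinct rays $x,y$, let $\Pi_{xy}$ be the orthogonal projection onto their span, and let $h_{xy}=\langle e|\Pi_{xy}|e\rangle\in[0,1]$. Put $D(x,x)=0$ and
\[
D(x,y)=(1+\eta h_{xy})\,d(x,y)+\eps\qquad(x\ne y).
\]
All pairs of distinct rays on one segment have the same span, so Axiom~\ref{ax:add} holds.

To check the triangle inequality, let $x,y,z$ be distinct, with $a=d(x,y)$, $b=d(y,z)$ and $c=d(x,z)$. Write $\Pi_{xz}y=\cos\tau\,y_0$, where $\tau\in[0,\pi/2]$ and $y_0$ is a unit vector in the span of $x$ and $z$.

There are unit vectors $v,w\perp x$ such that $\Pi_{xy}-\Pi_{xz}=|v\rangle\langle v|-|w\rangle\langle w|$ and, up to phases, $y=\cos a\,x+\sin a\,v$. This difference has operator norm $\sin d(v,w)$, and $\sin\tau=\sin a\,\sin d(v,w)$. Since $a\le\frac\pi2\sin a$, we obtain the first of the bounds
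\begin{equation}\label{eq:h}
a\,|h_{xy}-h_{xz}|\le\tfrac\pi2\sin\tau,\qquad b\,|h_{yz}-h_{xz}|\le\tfrac\pi2\sin\tau .
\end{equation}
The second follows by exchanging $x$ and $z$.

Next let $a_0=d(x,y_0)$, $b_0=d(y_0,z)$ and $\sigma=\max(a_0+b_0-\pi/2,0)$. From $\cos a=\cos\tau\cos a_0$ we get $a-a_0\ge(1-\cos\tau)\cos a_0$, and likewise for $b$. We also have $a_0+b_0-c\ge\sigma$. The bound $\cos u\ge1-2u/\pi$ on $[0,\pi/2]$ gives $\cos a_0+\cos b_0\ge1-\sigma$. Hence
\[
a+b-c\ge(1-\cos\tau)(1-\sigma)+\sigma\ge1-\cos\tau\ge\tfrac12\sin^2\tau .
\]
Combining this with \eqref{eq:h},
\[
D(x,y)+D(y,z)-D(x,z)\ge\tfrac12\sin^2\tau-\pi\eta\sin\tau+\eps=\tfrac12(\sin\tau-\pi\eta)^2\ge0 .
\]

Finally, complete $e$ to an orthonormal triple $e,f,f'$. Then $D(f,f')=\pi/2+\eps$, and $D(e,f)$ exceeds this by $\pi\eta/2=\sqrt{\eps/2}$. Any $g\circ d$ takes a single value on these two pairs, so it misses one of them by at least $\sqrt{\eps/8}$.
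\end{proof}

\subsection{Local Rigidity and Hilbert's Fourth Problem}

The preceding proofs use segments of the maximal length $\pi/2$. Over the reals, short segments do not suffice (Example~\ref{ex:real}). Over the complex numbers they do, provided the distance is continuous. The reason is that the curvature takes two different values in the directions normal to a geodesic.

Let $X$ be one of $\C P^n$, $\mathbb{H}P^n$ ($n\ge2$), $\mathbb{O}P^2$, or one of their noncompact duals. Normalize the sectional curvature to range over $[1,4]$ or $[-4,-1]$, and let $d$ be the Riemannian distance. Write $\varpi:SX\to X$ for the unit tangent bundle, $g_t$ for the geodesic flow, $Z$ for its generator, and $\gamma_v(t)=\varpi(g_tv)$. We use three standard facts \cite{Besse,Helgason}.
\begin{enumerate}[label=(F\arabic*)]
\item The isometry group $\mathcal G$ is a Lie group that acts transitively on $SX$.
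\item For $v\in SX$ we have $v^\perp=E_v\oplus W_v$, where the Jacobi operator $R(\cdot,v)v$ equals $\pm4$ on $E_v$ and $\pm1$ on $W_v$. This splitting is parallel along $\gamma_v$.
\item Any two tangent vectors at a point are tangent to a totally geodesic complex projective or complex hyperbolic plane. In its tangent space $\C^2$, each unit vector $v$ has $iv\in E_v$, and the complex orthogonal complement of $v$ lies in $W_v$.
\end{enumerate}
For the complex spaces, (F3) follows by taking a complex span. Each of the other spaces contains one such plane, coming from $\C\subset\mathbb H\subset\mathbb O$. For them (F3) follows from (F1) and Kostant's double transitivity theorem \cite{Kostant}: if $\dim E_v>1$, the stabilizer of $v$ is transitive on pairs of unit vectors in $E_v\times W_v$.

\begin{lemma}[Homogeneous Functions on $\C^2$]\label{lem:fourier}
Let $F:\C^2\setminus\{0\}\to\R$ be smooth and positively homogeneous of degree one. Suppose that $\Hess F_v(iv,w)=0$ whenever $\langle v|w\rangle=0$. Then $F(v)=a\|v\|+\beta(v)$, with $a\in\R$ and $\beta$ real linear.
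\end{lemma}

\begin{proof}
The Fourier components $F_k(v)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\phi}F(e^{i\phi}v)\,d\phi$ satisfy the same Hessian condition, together with $(dF_k)_v(iv)=ikF_k(v)$. Differentiating this identity in a direction $w$ with $\langle v|w\rangle=0$ gives
\begin{equation}\label{eq:CR}
(dF_k)_v(iw)=ik\,(dF_k)_v(w).
\end{equation}
Applying \eqref{eq:CR} to $iw$ as well, we find $(k^2-1)(dF_k)_v(w)=0$.

If $k\ne\pm1$, then $F_k$ is constant on each circle $\cos t\,v+\sin t\,w$ with $v,w$ orthonormal. So $F_k$ agrees on any two unit vectors with real inner product. Any two unit vectors have real inner product with a common third one. Thus $F_k$ is constant on the unit sphere, and it vanishes unless $k=0$.

If $k=1$, then $(dF_1)_v$ is complex linear on $v^\perp$ by \eqref{eq:CR}. It is complex linear on $\C v$ because $F_1(\zeta v)=\zeta F_1(v)$ for $\zeta\in\C\setminus\{0\}$. So $F_1$ is holomorphic. Its partial derivatives are homogeneous of degree zero, so they define holomorphic functions on $\C P^1$ and are constant. Hence $F_1$ is linear, and $F=F_0+2\operatorname{Re}F_1$.
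\end{proof}

\begin{theorem}[Local Rigidity]\label{thm:local}
Let $U$ be a connected Riemannian manifold locally isometric to $X$, for example a connected open set of pure states in $\C P^n$ with $n\ge2$. Let $D:U\times U\to\R$ be continuous, not necessarily symmetric. Suppose that every point is the center of a convex ball on which
\[
D(x,z)\le D(x,y)+D(y,z),
\]
with equality whenever $y$ lies on the shortest geodesic from $x$ to $z$. Then there is a constant $c\ge0$ such that, near each point,
\[
D(x,y)=c\,d(x,y)+u(y)-u(x)
\]
for some continuous function $u$.
\end{theorem}

\begin{proof}
Work in a small open convex ball of $X$ on which the hypotheses hold. Let $B$ be the concentric ball of half the radius.

\medskip\noindent\emph{Step 1: Smoothing.}
Let $k$ be a smooth probability density for a right Haar measure on $\mathcal G$, supported close to the identity. On $B\times B$ define
\[
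D_k(x,y)=\int_{\mathcal G}k(h)\,D(hx,hy)\,dh .
\]
Then $D_k$ satisfies the hypotheses on $B$, and $D_k\to D$ as the support of $k$ shrinks. Put $\Phi(v,t)=D_k(\gamma_v(0),\gamma_v(t))$ for $t\ge0$, as long as the geodesic stays in $B$. Near a given $v_0$, (F1) allows us to write $v=\sigma(v)v_0$ with $\sigma(v)\in\mathcal G$ smooth in $v$ and $\sigma(v_0)$ the identity. Then
\[
\Phi(v,t)=\int_{\mathcal G}k\big(h\sigma(v)^{-1}\big)\,D\big(h\gamma_{v_0}(0),h\gamma_{v_0}(t)\big)\,dh ,
\]
so all $v$-derivatives of $\Phi$ exist and are continuous in $(v,t)$. Additivity gives $\Phi(v,t)=\Phi(v,t+s)-\Phi(g_tv,s)$. Integrate this against a smooth probability density $\rho(s)$ supported on small positive $s$:
\[
\Phi(v,t)=\int\rho(s-t)\,\Phi(v,s)\,ds-\int\rho(s)\,\Phi(g_tv,s)\,ds .
\]
The right side is smooth in $(v,t)$. Hence $D_k$ is smooth off the diagonal.

\medskip\noindent\emph{Step 2: An invariant two-form.}
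Let $v$ be a unit vector at $y\in B$, and let $x=\gamma_v(-s)$ and $z=\gamma_v(t)$ lie in $B$, with $s,t>0$. The function $D_k(x,\cdot)+D_k(\cdot,z)$ has a minimum at $y$. Writing $\partial_1,\partial_2$ for the differentials in the two arguments, we get
\[
\partial_2D_k(x,y)=-\partial_1D_k(y,z)=:p(v)\in T_y^*X .
\]
The first expression does not involve $t$ and the second does not involve $s$. So $p(v)$ depends only on $v$, and it does so smoothly. Define a one-form on $SB$ by $\alpha_v(\xi)=p(v)(d\varpi\,\xi)$, and let $F(v)=p(v)(v)=\alpha_v(Z)$. The chain rule gives
\[
\Phi(v,t)=\int_0^tF(g_sv)\,ds,\qquad d\Phi(\cdot,t)=g_t^*\alpha-\alpha .
\]
Thus $\Omega=d\alpha$ is invariant under the flow. Dividing the second identity by $t$ and letting $t\to0$ gives $dF=\mathcal L_Z\alpha$. By Cartan's formula,
\begin{equation}\label{eq:EL}
\Omega(Z,\cdot)=0 .
\end{equation}

Now evaluate the same limit on the vertical vector corresponding to $e\perp v$. Its image under $d\varpi\circ dg_t$ is the value at $t$ of the Jacobi field with initial value $0$ and initial derivative $e$. So the derivative of $F$ along the fiber in the direction $e$ is $p(v)(e)$. Extend $F$ to be positively homogeneous of degree one on each tangent space. Then $p(v)$ is the fiber differential of $F$ at $v$. In coordinates $\alpha=\sum_jp_j\,dx^j$, and consequently
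\begin{equation}\label{eq:hess}
\Omega(\xi,\xi')=\Hess F_v(e,d\varpi\,\xi')\qquad\text{if $\xi$ is the vertical vector corresponding to $e$}.
\end{equation}
In particular, $\Omega$ vanishes on pairs of vertical vectors.

\medskip\noindent\emph{Step 3: Separation of frequencies.}
A normal Jacobi field $Y$ along $\gamma_v$ corresponds to the vectors $(Y(t),Y'(t))\in T_{g_tv}SX$, which the flow carries to one another. So $\Omega$ defines a bilinear form on normal Jacobi fields. This form vanishes on any two fields with a common zero in $B$, since both are vertical there.

Suppose that $X$ is compact. Extend $e\in E_v$ and $w\in W_v$ to parallel fields. By (F2), for each small $t$ the fields $s\mapsto\sin(2(s-t))\,e$ and $s\mapsto\sin(s-t)\,w$ are Jacobi fields that vanish at $s=t$. Hence
\[
\Omega\big(\cos2t\,\sin2s\;e-\sin2t\,\cos2s\;e,\;\;\cos t\,\sin s\;w-\sin t\,\cos s\;w\big)=0
\]
for all small $t$. The four functions $\cos2t\cos t$, $\cos2t\sin t$, $\sin2t\cos t$, $\sin2t\sin t$ span the same space as $\cos t,\sin t,\cos3t,\sin3t$. They are therefore linearly independent on every interval, and each of their coefficients vanishes. In particular $\Omega(\sin2s\;e,\cos s\;w)=0$. Evaluating at $s=0$ and using \eqref{eq:hess},
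\begin{equation}\label{eq:helm}
\Hess F_v(e,w)=0\qquad(e\in E_v,\ w\in W_v).
\end{equation}
For noncompact $X$ the same argument applies with hyperbolic functions.

\medskip\noindent\emph{Step 4: The form of $F$.}
By \eqref{eq:helm}, (F3) and Lemma~\ref{lem:fourier}, the restriction of $F$ to any real two-plane in $T_xX$ is a multiple of the norm plus a linear function. So the even part of $F$ is constant on the unit sphere of $T_xX$, and the odd part is linear. That is,
\[
F(v)=a(x)\|v\|+\beta_x(v)
\]
for a smooth function $a$ and a smooth one-form $\beta$.

It follows that $\alpha=a\,\alpha_0+\varpi^*\beta$. Here $\alpha_0(\xi)=\langle v,d\varpi\,\xi\rangle$ is the Riemannian contact form, which satisfies $d\alpha_0(Z,\cdot)=0$. Evaluating \eqref{eq:EL} on a vector that projects to $w\perp v$ gives
\[
da(w)=d\beta(v,w).
\]
Replacing $v$ by $-v$ shows that both sides vanish. So $a$ is constant and $\beta$ is exact on $B$. Integrating $F$ along geodesics,
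\[
D_k(x,y)=a_k\,d(x,y)+u_k(y)-u_k(x)\qquad(x,y\in B).
\]

\medskip\noindent\emph{Step 5: Removing the smoothing.}
Let the support of $k$ shrink to the identity. Since $2a_kd(x,y)=D_k(x,y)+D_k(y,x)\ge D_k(x,x)=0$, the constants $a_k$ converge to some $c\ge0$. The function $K=D-c\,d$ then satisfies $K(x,z)=K(x,y)+K(y,z)$ for all $x,y,z\in B$. So $K(x,y)=u(y)-u(x)$, where $u=K(o,\cdot)$ for a fixed $o\in B$. The constants $c$ agree on overlapping balls, and $U$ is connected.
\end{proof}

\begin{corollary}[Hilbert's Fourth Problem in Rank One]\label{cor:finsler}
Let $U$ be as in Theorem~\ref{thm:local}. A $C^2$ Finsler metric $F$ on $U$, not necessarily reversible, has the same unparametrized geodesics as $U$ if and only if
\[
F(v)=c\,\|v\|+\beta(v),
\]
where $c>0$ is a constant and $\beta$ is a closed one-form with $\|\beta\|<c$. If $F$ is reversible, then $\beta=0$.
\end{corollary}

\begin{proof}
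Suppose that the geodesics agree, and let $D$ be the distance induced by $F$. It is continuous and satisfies the triangle inequality. Two nearby points are joined by an $F$-minimizing geodesic that stays in a small convex ball. This curve must be the shortest Riemannian geodesic, so $D$ is additive along it. Theorem~\ref{thm:local} gives $D=c\,d+u(y)-u(x)$ locally.

The function $u$ is locally Lipschitz, and its derivative along any geodesic with velocity $v$ is $\beta(v):=F(v)-c\|v\|$. By Rademacher's theorem, $\beta=du$ almost everywhere. As $\beta$ is continuous, it is linear on every tangent space and locally exact. Positivity of $F$ gives $\|\beta\|<c$. Conversely, adding a closed one-form does not change the extremals of a length functional.
\end{proof}

\subsection{Examples}

\begin{example}[Failure for a Qubit]
Let $\Hil=\C^2$, let $r_x\in S^2$ be the Bloch vector of $x$, and let $A=\operatorname{diag}(1,1,2)$. Define $D(x,y)$ as the angle between $Ar_x$ and $Ar_y$. Segments are the great-circle arcs no longer than a semicircle, and the map $r\mapsto Ar/\|Ar\|$ preserves this family. So $D$ is an additive metric. The Bloch vector $e_1$ makes the same angle with $(e_1+e_2)/\sqrt2$ and with $(e_1+e_3)/\sqrt2$, but the two values of $D$ are $\pi/4$ and $\arctan2$. The condition $\dim\Hil\ge3$ is therefore necessary.
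\end{example}

\begin{example}[Failure of Locality for Real Amplitudes]\label{ex:real}
With the same $A$, put $D([x],[y])=d([Ax],[Ay])$ on $\R P^2$. This continuous metric is additive along all sufficiently short segments, and it is not a multiple of $d$. So Corollary~\ref{cor:unique} holds over both fields, but its local form fails over the reals. This example and the previous one are instances of Beltrami's classical construction.
\end{example}

\begin{example}[Necessity of the Triangle Inequality]
With $h_{xy}$ as in the proof of Theorem~\ref{thm:sharp}, the function $(1+h_{xy})\,d(x,y)$, extended by zero on the diagonal, is symmetric, continuous and exactly additive along segments. It is not unitarily invariant. Additivity constrains each two-level subspace separately, and the triangle inequality is what links different subspaces.
\end{example}

\section{Relationships to Existing Mathematical Frameworks}\label{sec:rel}

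\subsection{Characterizations of Quantum Distances}

Corollary~\ref{cor:unique} strengthens the additivity characterization of \cite{Bagherian} in every dimension where unitary invariance can be dropped. Other routes to the Fubini--Study distance start from measurement statistics \cite{Wootters,BC} or from contractivity under channels \cite{Petz}. Each of those starting points already contains unitary invariance. Our axioms refer to the Hilbert space only through its family of segments.

\subsection{Connection to Gleason's Theorem and Stability Theory}

The threshold $\dim\Hil\ge3$ and the absence of regularity assumptions parallel Gleason's theorem \cite{Gleason}. We have borrowed his plan of proving continuity first and of working in real three-dimensional subspaces, although his theorem itself is not used. Step 4 of Theorem~\ref{thm:plane} is a standard stability argument for Cauchy's equation, in the tradition of Hyers \cite{Hyers}. Dimension-free stability is not automatic for results of this kind: Cuesta and Wolf \cite{CW} showed that it fails, in norm, for linear approximation of almost-symmetries in Wigner's theorem.

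\subsection{Relation to Hilbert's Fourth Problem}

For competitors that are themselves Riemannian, the geodesic rigidity of symmetric spaces of nonconstant curvature is due to Sinjukov \cite{Sinjukov}. Matveev \cite{Matveev} studied the corresponding question for Berwald metrics. \'Alvarez Paiva and Barbosa Gomes \cite{AB} solved the problem for reversible $C^2$ Finsler metrics on compact symmetric spaces of rank greater than one. They left rank one open, referring to the discussion of Problem~11 in \cite{APsurvey}.

Two partial results in rank one follow from work of \'Alvarez Paiva \cite{APrigid}. His Theorem~II shows that a smooth solution on a compact rank-one space is a reversible solution plus an exact form, but it does not identify the reversible solution. His Theorem~VI gives rigidity of reversible metrics when the geodesic flow has no nontrivial continuous first integral. This covers compact quotients of the hyperbolic spaces, but not $\C P^n$. Corollary~\ref{cor:finsler} needs no compactness, completeness, reversibility or dynamical hypothesis.

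Several ingredients of Theorem~\ref{thm:local} are known. Smoothing by averaging goes back to Pogorelov \cite{Pogorelov}. The form $\alpha$ is the Hilbert form, and the use of a two-form that vanishes on the geodesics through each point follows \cite{APsymp}. For smooth $F$, equation \eqref{eq:helm} is an instance of the curvature condition among the Helmholtz conditions for projective metrizability \cite{BD,CMS}. What we add is the solution of that condition on rank-one spaces, through Lemma~\ref{lem:fourier}, and its application to distances that are merely continuous.

\section{Future Directions}\label{sec:open}

For systems with at least three levels, the pseudometric axioms and geodesic additivity determine the Fubini--Study distance up to scale. Approximate additivity determines it at the optimal square-root rate, uniformly in the dimension.

These results concern pure states only. We have not computed the constant in Theorem~\ref{thm:main}, and the local theorem assumes continuity and gives no rate. The following problems remain open.
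\begin{enumerate}[label=(\roman*)]
\item Mixed states: in dimension at least three, must a metric on density matrices that is additive along shortest Bures geodesics be a multiple of the Bures angle?
\item Best constant: find the optimal $C$ in Theorem~\ref{thm:main} as $\eps/\lambda\to0$. Theorem~\ref{thm:sharp} shows that it is at least $1/(2\sqrt\pi)$.
\item Local stability: find a quantitative form of Theorem~\ref{thm:local}, including its dependence on the radius of the ball.
\item Local regularity: decide whether continuity can be dropped from Theorem~\ref{thm:local} for symmetric distances.
\end{enumerate}

\end{document}
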